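\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.03in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\dagger\dagger}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
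\allowdisplaybreaks

\begin{document}

\title{Free modules and the modularity of local module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimizu and Yadav gave conditions under which the local modules over a
commutative algebra, not necessarily separable, form a rigid, pivotal, ribbon or
modular category. We give a short proof of their theorems in full generality.
The pivotal structure is extended from free modules by checking one equation.
Non-degeneracy follows from one identity between double braidings, without
Schauenburg's equivalence, factorizability, centralizer theorems or
Frobenius--Perron dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Under suitable hypotheses, an extension $V\subset W$ of vertex operator algebras
is a commutative algebra $A$ in the braided category $\C$ of $V$-modules, and
$W$-modules form the category $\C_A^{\loc}$ of local $A$-modules \cite{KO,HKL}.
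In logarithmic conformal field theory $A$ is often not separable, and the dual
of an $A$-module can differ from its dual in $\C$. Shimizu and Yadav \cite{SY}
showed that $\C_A^{\loc}$ still inherits much of the structure of $\C$. Their
proof computes the double dual functor of the category $\C_A$ of all
$A$-modules, and it uses the structure of the Drinfeld center $\Z(\C_A)$.
Neither appears in their main theorems, so one may ask the following.

\begin{question*}
Can the pivotality and the modularity of $\C_A^{\loc}$ be established without
determining the double dual functor or the center of $\C_A$?
\end{question*}

We show that they can, by working with the free modules $F(X)=X\otimes A$.

\subsection*{Main results}
Notation is fixed in Section~\ref{sec:prelim}. In particular, $\fp$, $\theta$
and $\fu$ denote a pivotal structure, a twist and the Drinfeld isomorphism, and
a prime denotes the M\"uger center.

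\underline{Rigidity and ribbon structure}:
Section~\ref{sec:rigid} shortens the arguments of \cite[\S3]{SY}. It uses only
the universal property of the dual module $M^\dagger$, so no internal Hom functor
has to be constructed.

\underline{Pivotal structure}:
The functor $F$ is monoidal, so $F(\fp_X)$ identifies $F(X)$ with its double
dual. Every module has a presentation by free modules that involves only
morphisms from $\C$ and the multiplication $F(A)\to A$. Hence $F(\fp)$ extends to
all modules once it is compatible with this one morphism. We check this in
Section~\ref{sec:pivotal} and obtain the first main theorem of \cite{SY}.

\begin{theoremA}
Let $A$ be a commutative algebra in a rigid braided monoidal category $\C$ with
coequalizers, and assume that the category ${}_A\C_A$ of bimodules is rigid.
\begin{enumerate}
\item The categories $\C_A$ and $\C_A^{\loc}$ are rigid.
\item If $\C$ is pivotal and $\fu_A=\fp_A$, then both are pivotal.
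\item If $\C$ is ribbon, $\theta_A=\id_A$ and $A^*\in(\C_A^{\loc})'$, then
$\C_A^{\loc}$ is ribbon.
\end{enumerate}
\end{theoremA}

\underline{Non-degeneracy}:
Let $T$ be a transparent local module. Passing an object $X$ through a loop
labelled by $A$ gives a morphism whose image generates a local module, and $T$
double braids trivially with that module. As a result, $T\otimes A^*$ and
$A\otimes(T\otimes_AA^*)$, with suitable half-braidings, share a matrix
coefficient. When $\C$ is a non-degenerate braided finite tensor category (FTC),
a linear independence argument then forces $T$ to be a sum of copies of $A$.
This is done in Section~\ref{sec:finite}. It gives the second main theorem of
\cite{SY}, on modular tensor categories (MTCs), which we state so as to include
\cite[Theorem~5.21]{SY}.

\begin{theoremB}
Let $A$ be a haploid commutative exact algebra in a braided FTC $\C$ over an
algebraically closed field. Then $\C_A$ and $\C_A^{\loc}$ are FTCs, and the
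following hold.
\begin{enumerate}
\item If $\C$ is pivotal and $\fu_A=\fp_A$, then both are pivotal.
\item If $\C$ is ribbon, $\theta_A=\id_A$ and $A^*\in(\C_A^{\loc})'$, then
$\C_A^{\loc}$ is ribbon.
\item If $\C$ is ribbon, $\theta_A=\id_A$ and $A\in\C'$, then $\C_A$ is ribbon.
\item If $\C$ is an MTC and $A$ is symmetric Frobenius, then $\C_A^{\loc}$ is an
MTC.
\end{enumerate}
In \textup{(d)}, one may assume that $A$ is simple instead of haploid and exact.
\end{theoremB}

The general facts on FTCs that we quote are listed in
Section~\ref{subsec:exact}; no result of \cite{SY} is used.
Section~\ref{subsec:prior} compares the proof with earlier ones and records the
ideas that it borrows.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoidal categories}
We follow the conventions of \cite{EGNO} and suppress associativity and unit
constraints. Throughout, $\C$ is a rigid monoidal category with coequalizers.
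The left dual of $X$ comes with $\ev_X:X^*\otimes X\to\unit$ and
$\coev_X:\unit\to X\otimes X^*$. A \emph{pivotal structure} is a monoidal natural
isomorphism $\fp_X:X\to X^{**}$. Half-braidings are written
$\sigma_X:Z\otimes X\to X\otimes Z$.

If $\C$ has a braiding $c$, we put $m_{X,Y}=c_{Y,X}c_{X,Y}$. An object $Y$ is
\emph{transparent} if $m_{X,Y}=\id$ for all $X$, and such objects form the
\emph{M\"uger center} $\C'$. The Drinfeld isomorphism $\fu_X:X\to X^{**}$ is
determined by
\begin{equation}\label{eq:drinfeld}
\ev_{X^*}(\fu_X\otimes\id_{X^*})=\ev_X\,c_{X,X^*}.
\end{equation}
A \emph{twist} is a natural automorphism $\theta$ of the identity functor with
$\theta_{X\otimes Y}=m_{X,Y}(\theta_X\otimes\theta_Y)$. It is a \emph{ribbon
structure} if $\theta_{X^*}=(\theta_X)^*$ for all $X$. A ribbon category is
given the pivotal structure $\fp=\fu\theta$.

\subsection{Modules over commutative algebras}
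Let $(A,\mu,\eta)$ be an algebra in $\C$. We write $a^l_M$ and $a^r_M$ for left
and right actions, $\Hom_A$ for morphisms of right modules, and
$\pi_{M,N}:M\otimes N\to M\otimes_AN$ for the coequalizer of $a^r_M\otimes\id$
and $\id\otimes a^l_N$. A morphism is \emph{balanced} if it factors through
$\pi_{M,N}$. Left duals with respect to $\otimes_A$ are denoted by $M^\dagger$.

Suppose that $(A,\sigma)$ is a commutative algebra in $\Z(\C)$. A right module
becomes a bimodule with $a^l_M=a^r_M\sigma_M$. This identifies $\C_A$ with a full
monoidal subcategory $\C_A^\sigma$ of ${}_A\C_A$ \cite{Sch}.

\subsubsection*{Free modules}
The module maps $F(X)=X\otimes A\to M$ are exactly the extensions
$\tilde f=a^r_M(f\otimes\id_A)$ of morphisms $f:X\to M$ in $\C$, and $\tilde f$
determines $f$. The functor $F:\C\to\C_A^\sigma$ is strong monoidal. Under the
identification $F(X)\otimes_AF(Y)=F(X\otimes Y)$, for $f:X\to M$ and $g:Y\to N$,
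\begin{equation}\label{eq:extension}
\tilde f\otimes_A\tilde g\quad\text{is the extension of}\quad
\pi_{M,N}(f\otimes g).
\end{equation}

\subsubsection*{Braided case}
Let $\C$ be braided and $\mu c_{A,A}=\mu$. Both $\sigma^+_X=c_{A,X}$ and
$\sigma^-_X=c_{X,A}^{-1}$ make $A$ a commutative algebra in $\Z(\C)$. We obtain
monoidal categories $(\C_A^\pm,\otimes_A^\pm)$, and $(\C_A,\otimes_A)$ means
$(\C_A^+,\otimes_A^+)$. A module $M$ is \emph{local} if $a^r_Mm_{M,A}=a^r_M$.
Thus $\C_A^{\loc}=\C_A^+\cap\C_A^-$ inside ${}_A\C_A$. The next lemma is well
known; compare \cite{Par}.

\begin{lemma}\label{lem:reverse}
The braiding $c_{M,N}$ descends to an isomorphism of right modules
$M\otimes_A^+N\to N\otimes_A^-M$. Hence $\C_A^+$ is monoidally equivalent to
$\C_A^-$ with its tensor product reversed.
\end{lemma}
\begin{proof}
With the isomorphism $\tau=(\id_N\otimes c_{M,A})c_{M\otimes A,N}$, we have
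\[
c_{M,N}(a^r_M\otimes\id_N)=(\id_N\otimes a^r_M\sigma^-_M)\tau,\qquad
c_{M,N}(\id_M\otimes a^r_N\sigma^+_N)=(a^r_N\otimes\id_M)\tau .
\]
So $c_{M,N}$ identifies the two coequalizers. If $\pi^-$ is the projection to
$N\otimes_A^-M$, the second equation gives
$\pi^-c_{M,N}(\id\otimes a^r_N)=\pi^-(\id\otimes a^r_M)(c_{M,N}\otimes\id_A)$,
which is $A$-linearity. Coherence follows from the hexagon axioms.
\end{proof}

If $M$ is local and $N$ is arbitrary, we get an isomorphism
$c^A_{M,N}:M\otimes_AN\to N\otimes_AM$ in $\C_A$ with
$c^A_{M,N}\pi_{M,N}=\pi_{N,M}c_{M,N}$. On $\C_A^{\loc}$ this is the braiding of
\cite{Par}, and we write $m^A$ for its double braiding.

\subsection{The dual of the algebra}
The object $K=A^*$ is a right $A$-module by
$\ev_A(a^r_K\otimes\id_A)=\ev_A(\id_K\otimes\mu)$. Equivalently,
\begin{equation}\label{eq:coev}
(\id_A\otimes a^r_K)(\coev_A\otimes\id_A)=(\mu\otimes\id_K)(\id_A\otimes\coev_A).
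\end{equation}
Module maps $N\to K$ correspond to balanced morphisms $N\otimes A\to\unit$, so
there is a natural bijection
\begin{equation}\label{eq:cofree}
\Hom_A(N,K)\cong\Hom_\C(N,\unit).
\end{equation}
A \emph{Frobenius algebra} is an algebra $A$ with a morphism $\lambda:A\to\unit$
such that the module map $\phi:A\to K$ given by
$\ev_A(\phi\otimes\id)=\lambda\mu$ is invertible. If $\C$ is pivotal, it is
\emph{symmetric} when $\phi^*\fp_A=\phi$.

\begin{lemma}[{\cite[Proposition~2.25]{FFRS}}]\label{lem:symmetric}
A commutative Frobenius algebra $A$ in a ribbon category is symmetric exactly
when $\theta_A=\id_A$.
\end{lemma}
\begin{proof}
By \eqref{eq:drinfeld}, we have
$\ev_A(\phi^*\fu_A\otimes\id)=\ev_{A^*}(\fu_A\otimes\phi)=\lambda\mu c_{A,A}
=\lambda\mu$. Thus $\phi^*\fu_A=\phi$, and $\phi^*\fp_A=\phi\theta_A$.
\end{proof}

\section{Duals and twists of local modules}\label{sec:rigid}

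\subsection{Rigidity}
The computation below is that of \cite[\S3.3]{SY}, applied to the evaluation
morphism.

\begin{theorem}\label{thm:rigid}
Let $(A,\sigma)$ be a commutative algebra in $\Z(\C)$ with ${}_A\C_A$ rigid. Then
$\C_A^\sigma$ is closed under left and right duals in ${}_A\C_A$.
\end{theorem}
\begin{proof}
Let $M\in\C_A^\sigma$, and let $e:M^\dagger\otimes M\to A$ be the evaluation of
${}_A\C_A$ composed with $\pi_{M^\dagger,M}$. A morphism $f:X\to M^\dagger$ in
$\C$ is determined by $e(f\otimes\id_M)$. Indeed, $f$ extends to a bimodule map
$A\otimes X\otimes A\to M^\dagger$, which corresponds under duality to
$\mu(\id_A\otimes e(f\otimes\id_M))$. Since $e$ is a balanced bimodule map,
\begin{align*}
e(a^r_{M^\dagger}\sigma_{M^\dagger}\otimes\id_M)
&=e(\id\otimes a^r_M\sigma_M)(\sigma_{M^\dagger}\otimes\id_M)
=\mu(e\otimes\id_A)\sigma_{M^\dagger\otimes M}\\
&=\mu\sigma_A(\id_A\otimes e)=\mu(\id_A\otimes e)
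=e(a^l_{M^\dagger}\otimes\id_M).
\end{align*}
Hence $M^\dagger\in\C_A^\sigma$. For right duals, reverse the tensor product of
$\C$ and replace $\sigma$ by $\sigma^{-1}$.
\end{proof}

\subsection{Ribbon structure}

\begin{theorem}\label{thm:ribbon}
Let $\C$ be ribbon and let $A$ be commutative, with $\theta_A=\id_A$ and
$\C_A^{\loc}$ rigid. Then $K$ is local and $\theta$ is a twist on $\C_A^{\loc}$.
This twist is a ribbon structure if and only if $K\in(\C_A^{\loc})'$.
\end{theorem}
\begin{proof}
We have $\theta_Ma^r_M=a^r_Mm_{M,A}(\theta_M\otimes\id_A)$, so a module $M$ is
local exactly when $\theta_M$ is $A$-linear, as observed in \cite{KO}. In
particular $K$ is local, because $\theta_K=(\theta_A)^*=\id$. The twist axiom
passes to $\otimes_A$ through the epimorphisms $\pi_{M,N}$.

Let $M$ be local. Using \eqref{eq:cofree} and $F(X)\otimes_AM\cong X\otimes M$, we
get natural bijections
\[
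\Hom_\C(X,K\otimes_AM^\dagger)\cong\Hom_A(F(X)\otimes_AM,K)
\cong\Hom_\C(X\otimes M,\unit)\cong\Hom_\C(X,M^*).
\]
They yield an isomorphism $K\otimes_AM^\dagger\cong M^*$ in $\C$ that carries
$\id_K\otimes_Af^\dagger$ to $f^*$ for each module endomorphism $f$ of $M$. In
particular, $\id_K\otimes_A-$ is injective on endomorphisms of $M^\dagger$.
Transporting $(\theta_M)^*=\theta_{M^*}$ along this isomorphism gives
\[
\id_K\otimes_A(\theta_M)^\dagger=\theta_{K\otimes_AM^\dagger}
=m^A_{K,M^\dagger}(\id_K\otimes_A\theta_{M^\dagger}).
\]
Thus $(\theta_M)^\dagger=\theta_{M^\dagger}$ if and only if
$m^A_{K,M^\dagger}=\id$. Every local module is isomorphic to some $M^\dagger$, so
the claim follows.
\end{proof}

\section{Pivotality via free modules}\label{sec:pivotal}

\subsection{Central case}
Let $(A,\sigma)$ be a commutative algebra in $\Z(\C)$ with $\C_A^\sigma$ rigid.
As for any strong monoidal functor, $F(X^*)$ is a left dual of $F(X)$ through
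$F(\ev_X)$ and $F(\coev_X)$, and the resulting natural isomorphism
$F(X^{**})\cong F(X)^{\dd}$ is monoidal \cite[\S1]{NS}. We treat it as an
identification. Set
\[
w=(\id_A\otimes\ev_{A^*})(\sigma_{A^{**}}^{-1}\otimes\id_{A^*})
(\id_{A^{**}}\otimes\coev_A):A^{**}\to A.
\]

\begin{theorem}\label{thm:pivotal}
Let $\fp$ be a pivotal structure on $\C$. Then $\C_A^\sigma$ has a pivotal
structure $\fq$ with $\fq_{F(X)}=F(\fp_X)$ for all $X\in\C$ if and only if
$w\fp_A=\id_A$.
\end{theorem}
\begin{proof}
Write $\varepsilon_M:F(M)\to M$ for the action $a^r_M$ viewed as a module map.
Then $\varepsilon:=\varepsilon_A$ is a morphism from $F(A)$ to the unit object of
$\C_A^\sigma$. We have
$\varepsilon\otimes_A\id_{F(X)}=(\id_{F(X)}\otimes_A\varepsilon)F(\sigma_X)$,
since by \eqref{eq:extension} both sides extend $\sigma_X:A\otimes X\to F(X)$.
Taking $X=A^{**}$, we find
\[
\varepsilon F(w)
=F(\ev_{A^*})\bigl(\id\otimes_A(\varepsilon\otimes_A\id)F(\coev_A)\bigr)
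=F(\ev_{A^*})(\id\otimes_A\varepsilon^\dagger)=\varepsilon^{\dd}.
\]
So $\varepsilon^{\dd}F(\fp_A)$ is the extension of $w\fp_A$, and $w\fp_A=\id_A$ is
equivalent to
\begin{equation}\label{eq:one}
\varepsilon^{\dd}F(\fp_A)=\varepsilon.
\end{equation}
If $\fq$ exists, \eqref{eq:one} is its naturality with respect to $\varepsilon$.

Conversely, assume \eqref{eq:one}. For every module $M$, the map $\varepsilon_M$
is the coequalizer of
\[
F(a^r_M),\ \ \id_{F(M)}\otimes_A\varepsilon\ :\ F(M\otimes A)\longrightarrow F(M).
\]
This is the usual presentation of $M$, the second map being $\id_M\otimes\mu$.
The isomorphisms $F(\fp_{M\otimes A})=F(\fp_M)\otimes_AF(\fp_A)$ and $F(\fp_M)$
intertwine each of these maps with its double dual: the first by naturality of
$\fp$, the second by \eqref{eq:one}. The equivalence $(-)^{\dd}$ preserves
coequalizers, so there is an isomorphism $\fq_M:M\to M^{\dd}$ with
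$\fq_M\varepsilon_M=\varepsilon_M^{\dd}F(\fp_M)$. Any module map $h:F(X)\to M$ has
the form $\varepsilon_MF(f)$, and therefore
\begin{equation}\label{eq:q}
\fq_Mh=h^{\dd}F(\fp_X).
\end{equation}
For $h=\id$ this says $\fq_{F(X)}=F(\fp_X)$. For a module map $g:M\to N$, and for
arbitrary modules $M$ and $N$ respectively, \eqref{eq:q} gives
\[
\fq_Ng\,\varepsilon_M=g^{\dd}\fq_M\varepsilon_M,\qquad
\fq_{M\otimes_AN}(\varepsilon_M\otimes_A\varepsilon_N)
=(\fq_M\otimes_A\fq_N)(\varepsilon_M\otimes_A\varepsilon_N).
\]
Since $\varepsilon_M$ and $\varepsilon_M\otimes_A\varepsilon_N$ are epimorphisms,
$\fq$ is natural and monoidal.
\end{proof}

\subsection{Braided case}

\begin{proof}[Proof of Theorem~A]
Part (a) is Theorem~\ref{thm:rigid} for $\sigma^+$ and $\sigma^-$, and (c) then
follows from Theorem~\ref{thm:ribbon}. For (b), take $\sigma=\sigma^-$, so that
$\sigma_{A^{**}}^{-1}=c_{A^{**},A}$. By \eqref{eq:drinfeld} and naturality of $c$,
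\begin{equation}\label{eq:wu}
w\fu_A=(\id_A\otimes\ev_A)\,c_{A,A\otimes A^*}(\id_A\otimes\coev_A)
=(\id_A\otimes\ev_A)(\coev_A\otimes\id_A)=\id_A.
\end{equation}
By Theorem~\ref{thm:pivotal}, $\C_A^-$ is pivotal, and hence so is its rigid
subcategory $\C_A^{\loc}$. Reversing the tensor product replaces the double dual
functor by its inverse, so it preserves pivotality. By Lemma~\ref{lem:reverse},
$\C_A$ is pivotal too.
\end{proof}

\begin{remark}
The morphism $w$ appears in \cite[\S4.4]{SY}, where it is taken to be the inverse
of the Drinfeld isomorphism of $(A,\sigma)$. Computation \eqref{eq:wu} shows that
the Drinfeld isomorphism in question is the one for the \emph{reverse} braiding
of $\Z(\C)$. This is why we pass through $\C_A^-$. The distinction does not
affect Theorems~A and~B.
\end{remark}

\section{Finite tensor categories and non-degeneracy}\label{sec:finite}

From now on $\C$ is a braided FTC over an algebraically closed field $\kk$ of any
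characteristic. It is \emph{non-degenerate} if every transparent object is a
direct sum of copies of $\unit$, and an \emph{MTC} if it is also ribbon.

\subsection{Exact algebras and standard facts}\label{subsec:exact}
An algebra $A$ is \emph{haploid} if $\Hom_\C(\unit,A)\cong\kk$. It is \emph{exact}
if $P\otimes M$ is projective in $\C_A$ for all $M\in\C_A$ and all projective
$P\in\C$. We quote the following.
\begin{itemize}
\item[(F1)] In an FTC, $\unit$ is simple, $\otimes$ is exact in each variable, and
projective objects are injective \cite[\S4.2, \S4.3, Proposition~6.1.3]{EGNO}.
\item[(F2)] $\C_A$ is a finite abelian category and $\Z(\C)$ is an FTC
\cite[\S7.8, \S7.13]{EGNO}. A full subcategory of a finite abelian category that
is closed under subquotients and direct sums is finite, being the category of
modules over a quotient algebra.
\item[(F3)] If $A$ is exact, then ${}_A\C_A$ is rigid \cite[\S3.3]{EO1}.
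\item[(F4)] A simple algebra $A$ is exact if the right module $A^*$ embeds in a
free module \cite[Theorem~B.1]{EO2}.
\end{itemize}
Facts (F3) and (F4) play the same role here as in \cite{SY}, and (F4) is needed
only for the last sentence of Theorem~B. We also use an elementary observation.

\begin{lemma}\label{lem:independent}
In an FTC, let $s_i:M\to M_1$ and $t_i:N\to N_1$ $(1\le i\le n)$ satisfy
$\sum_is_i\otimes t_i=0$. If the $t_i$ are linearly independent, then all $s_i$
vanish.
\end{lemma}
\begin{proof}
By duality we may assume $N=\unit$. Then $(t_i):\unit^{\oplus n}\to N_1$ is monic,
and so is $\id_{M_1}\otimes(t_i)$. The composite of the latter with
$(s_i):M\to M_1^{\oplus n}$ is $\sum_is_i\otimes t_i$.
\end{proof}

\subsection{Matrix coefficients}
For $(Z,\beta)\in\Z(\C)$ and morphisms $f:Y\to Z$ and $g:Z\to Y_1$ in $\C$, put
\[
\langle g,f\rangle_X=(\id_X\otimes g)\beta_X(f\otimes\id_X)c_{X,Y}
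:X\otimes Y\to X\otimes Y_1\qquad(X\in\C).
\]
For $V\in\C$, let $V_+=(V,c_{V,-})$ and $V_-=(V,c_{-,V}^{-1})$ in $\Z(\C)$. When
$Z=V_+\otimes W_-$, we have
\begin{equation}\label{eq:coefficient}
\langle g,f\rangle_X=(\id_X\otimes g)(m_{X,V}\otimes\id_W)(\id_X\otimes f).
\end{equation}

\begin{lemma}\label{lem:center}
\begin{enumerate}
\item If $\C$ is non-degenerate, every morphism
$P_+\otimes Q_-\to V_+\otimes W_-$ in $\Z(\C)$ is a finite sum
$\sum_is_i\otimes t_i$ with $s_i:P\to V$ and $t_i:Q\to W$.
\item Let $Z$ be a finite direct sum of objects $V_+\otimes W_-$, and suppose that
$\langle g,f\rangle_X=0$ for all $X$. Then there are $P,Q\in\C$ and a morphism
$\varphi:P_+\otimes Q_-\to Z$ in $\Z(\C)$ with $g\varphi=0$ and
$\im f\subset\im\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By duality, the morphism corresponds to some
$\psi:(V^*\otimes P)_+\to(W\otimes Q^*)_-$. The half-braiding on $I=\im\psi$ equals
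both $c_{I,-}$ and $c_{-,I}^{-1}$, so $I$ is transparent. Hence $\psi$ is a sum of
morphisms that factor through $\unit$, and these correspond to morphisms of the
form $s_i\otimes t_i$.

(b) Let $k_X:Z\to X\otimes Y_1\otimes X^*$ correspond to $(\id_X\otimes g)\beta_X$
under duality, and put $S=\bigcap_X\ker k_X$. This is a finite intersection, as
$Z$ has finite length. We have $\im f\subset S\subset\ker k_\unit=\ker g$. For
$X,U\in\C$, the morphism $(\id_X\otimes k_U)\beta_X$ corresponds to
$(\id\otimes g)\beta_{X\otimes U}$, so it vanishes on $S\otimes X$. By exactness of
$\otimes$, $\beta_X$ maps $S\otimes X$ into $X\otimes S$, and onto it because the
lengths agree. Thus $S$ is a subobject of $Z$ in $\Z(\C)$.

The subquotients in $\Z(\C)$ of the objects $P_+\otimes Q_-$ form a full subcategory
$\E$ closed under direct sums, tensor products and duals. It contains $S$, and it
is an FTC by (F2). The projective cover of $S$ in $\E$ is a subquotient of some
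$P_+\otimes Q_-$. Being projective and injective in $\E$, it is a direct summand.
So there is an epimorphism $P_+\otimes Q_-\to S$, which gives $\varphi$.
\end{proof}

\subsection{Transparent local modules}
Let $A$ be a commutative algebra in $\C$. For $M\in\C_A$, put
\[
\delta_M=(a^r_M\otimes\id_K)(\id_M\otimes\coev_A):M\to M\otimes K,
\qquad\text{so that}\quad(\id_M\otimes\eta^*)\delta_M=\id_M.
\]

\begin{lemma}\label{lem:loop}
Let $T\in(\C_A^{\loc})'$ and $W=T\otimes_AK$. There is a morphism
$\gamma:T\to A\otimes W$ such that
\[
\langle\pi_{T,K},\delta_T\rangle_X=\langle a^l_W,\gamma\rangle_X\qquad(X\in\C),
\]
where the two sides are formed in $T_+\otimes K_-$ and $A_+\otimes W_-$,
respectively.
\end{lemma}
\begin{proof}
Fix $X$ and consider the loop
\[
\nu=(\id_X\otimes a^l_K)(m_{X,A}\otimes\id_K)(\id_X\otimes\coev_A):X\to X\otimes K.
\]
Let $M$ be any module and $\pi=\pi_{M,K}$. Starting from \eqref{eq:coefficient},
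we compute
\begin{equation}\label{eq:slide}
\begin{aligned}
\langle\pi,\delta_M\rangle_X
&=\bigl(\id_X\otimes\pi(\id_M\otimes a^l_K)\bigr)(m_{X,M\otimes A}\otimes\id_K)
(\id_{X\otimes M}\otimes\coev_A)\\
&=(\id_X\otimes\pi)(c_{M,X}\otimes\id_K)(\id_M\otimes\nu)\,c_{X,M}\\
&=(\id_X\otimes\pi c_{M,K}^{-1})(\nu\otimes\id_M)\,m_{X,M}.
\end{aligned}
\end{equation}
The first equality holds because $m$ is natural and $\pi$ is balanced. The second
uses $m_{X,M\otimes A}=(c_{M,X}\otimes\id)(\id_M\otimes m_{X,A})(c_{X,M}\otimes\id)$.
The third uses $c_{M,X\otimes K}(\id_M\otimes\nu)=(\nu\otimes\id_M)c_{M,X}$. We apply
\eqref{eq:slide} twice.

\underline{$M=A$}:
Here $\pi=a^l_K=a^r_Kc_{A,K}$. By \eqref{eq:coev}, and since the two actions on $K$
commute, the left side of \eqref{eq:slide} is the module map
$\tilde\nu=(\id_X\otimes a^r_K)(\nu\otimes\id_A):F(X)\to X\otimes K$. Hence
$\tilde\nu=\tilde\nu m_{X,A}$. This implies that $N=\im\tilde\nu$ is local. Indeed,
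$m_{X\otimes A,A}=(\id_X\otimes c_{A,A})(m_{X,A}\otimes\id_A)(\id_X\otimes c_{A,A})$,
and $a^r_N(\tilde\nu\otimes\id_A)=\tilde\nu(\id_X\otimes\mu)$ is unchanged by
precomposition with each of these three factors.

\underline{$M=T$}:
As $T$ is local, $\kappa:=\pi_{T,K}c_{T,K}^{-1}=(c^A_{T,K})^{-1}\pi_{K,T}$ is a
balanced bimodule map $K\otimes T\to W$. The restriction of $\id_X\otimes\kappa$ to
$N\otimes T$ therefore factors through $\pi_{N,T}$, and
$\pi_{N,T}m_{N,T}=\pi_{N,T}$ because $T\in(\C_A^{\loc})'$. Since $\nu$ takes values
in $N$, naturality of $m$ lets us drop $m_{X,T}$ from \eqref{eq:slide}. By left
$A$-linearity of $\kappa$, what remains is
\[
(\id_X\otimes\kappa)(\nu\otimes\id_T)=\langle a^l_W,\gamma\rangle_X,
\qquad\text{where}\quad\gamma=(\id_A\otimes\kappa)(\coev_A\otimes\id_T).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nondeg}
If $\C$ is non-degenerate and $\C_A$ is an FTC, then every $T\in(\C_A^{\loc})'$ is
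a direct sum of copies of $A$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:loop}, we may apply Lemma~\ref{lem:center}(b) to
\[
Z=(T_+\otimes K_-)\oplus(A_+\otimes W_-),\qquad f=(\delta_T,\gamma),\qquad
g=(\pi_{T,K},-a^l_W).
\]
By Lemma~\ref{lem:center}(a), the resulting $\varphi$ has components
$\sum_is_i\otimes t_i:P\otimes Q\to T\otimes K$ and
$\sum_jx_j\otimes y_j:P\otimes Q\to A\otimes W$. We choose the $t_i$ linearly
independent. By \eqref{eq:extension}, the equation $g\varphi=0$ reads
\[
\sum_i\tilde s_i\otimes_A\tilde t_i=\sum_j\tilde x_j\otimes_A\tilde y_j
\ :\ F(P)\otimes_AF(Q)\to W.
\]
Let $L$ be the kernel of $(\tilde x_j):F(P)\to A^{\oplus r}$. The right side
vanishes on $L\otimes_AF(Q)$. By Lemma~\ref{lem:independent} in $\C_A$, every
$\tilde s_i$ vanishes on $L$, and so factors through
$F(P)/L\subset A^{\oplus r}$. The module $A$ is simple by (F1), so
$T_0=\sum_i\im\tilde s_i\subset T$ is a direct sum of copies of $A$. Finally,
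$\im f\subset\im\varphi$ gives $\im\delta_T\subset T_0\otimes K$. Applying
$\id_T\otimes\eta^*$, we get $T=T_0$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~B]
By (F3), Theorem~A applies, so $\C_A$ and $\C_A^{\loc}$ are rigid. Local modules
are closed under subquotients and direct sums, so both categories are finite by
(F2). Since $\Hom_A(A,A)\cong\Hom_\C(\unit,A)\cong\kk$, they are FTCs.

Parts (a) and (b) are contained in Theorem~A. If $A\in\C'$, then all modules are
local and $A^*\in\C'$, so (c) follows from (b). In (d), we have $\theta_A=\id_A$ by
Lemma~\ref{lem:symmetric}, and $A^*\cong A$ is the unit object of $\C_A^{\loc}$.
Thus $\C_A^{\loc}$ is ribbon by (b), and it is non-degenerate by
Theorem~\ref{thm:nondeg}.

Lastly, let $A$ be simple, commutative and Frobenius. Its right ideals are
two-sided, so it is a simple module, and hence haploid by Schur's lemma. It is
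exact by (F4).
\end{proof}

\subsection{Relation to prior work}\label{subsec:prior}
Theorems~A and~B are due to Shimizu and Yadav \cite{SY}. They extend results for
separable algebras in \cite{KO,DMNO,LW2}. Simple algebras are now known to be
exact in general \cite{CSZ}, but we do not need this.

Section~\ref{sec:rigid} is a condensed form of \cite[\S3]{SY}. The isomorphism
$K\otimes_AM^\dagger\cong M^*$ reflects the fact that $K$ is a dualizing object
\cite{CMSY}. A ribbon criterion for Frobenius ind-algebras is given in \cite{SY2}.

For separable algebras, $M^\dagger$ can be taken to be $M^*$, and $\fp_M$ itself
is the pivotal structure; see \cite{KO} and \cite[\S A.1]{HPT}. The general case
is obtained in \cite[\S4]{SY} by describing $(-)^{\dd}$ through the
Eilenberg--Watts theorem and then verifying that the description is monoidal.
Theorem~\ref{thm:pivotal} replaces both steps by the standard device of extending
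a natural transformation along free presentations.

The earlier proofs of non-degeneracy known to us in the non-semisimple case
follow \cite{DMNO} in passing to $\Z(\C_A)$. In \cite{LW2} and
\cite[Corollary~5.14]{SY}, a relative form of Schauenburg's equivalence \cite{Sch}
exhibits $\C_A^{\loc}$ as a centralizer in $\Z(\C_A)$. One then uses the
decomposition theorem of \cite{LW1} and the non-degeneracy of the center
\cite{ENO,Shi}. The recent proof in \cite{SY3} combines the same centralizer
description with the double centralizer theorem of \cite{Shi}. These methods also
give a factorization of $\Z(\C_A)$ and dimension formulas, which are not part of
Theorems~A and~B and which we do not recover. Theorem~\ref{thm:nondeg} uses none
of these results.

Its ingredients do have precedents. The loop $\nu$ is an unnormalized version of
the projector onto local modules in \cite{KO,FFRS}. Without separability it gives
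no projector, but its image still generates a local module, and
Lemma~\ref{lem:loop} takes the place of the $S$-matrix computation of \cite{KO}.
Lemma~\ref{lem:center}(a) is the easy, fully faithful half of factorizability
\cite{Mu,Shi}. That subquotients can be replaced by quotients, as at the end of
the proof of Lemma~\ref{lem:center}(b), is also known; compare
\cite[Lemma~2.3]{EG}.

\end{document}
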